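\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lewis's problem on $p$-harmonic polynomials for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J92; Secondary 35C11, 35B65, 41A17}
\keywords{$p$-Laplace equation, Polynomial solutions, Critical points, Spherical harmonics, Bernstein's inequality}

\begin{abstract}
We prove that for $p>2$ a nonlinear real polynomial solution of the $p$-Laplace equation in $\R^n$ has degree less than $\frac34 n-1$, and that no such solution exists if $n\le 8$ or $p\ge n-\frac43$. In these cases a nonconstant real analytic $p$-harmonic function has no critical points. This settles a problem of J.~Lewis for all $p>2$ in all dimensions up to eight.
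\end{abstract}

\maketitle

\section{Introduction}

\'E.~Cartan \cite{Cartan} classified the real cubic forms satisfying
\[
|\nabla f|^2=9|x|^4,\qquad \Delta f=0,
\]
and V.~Tkachev \cite{TkCartan} showed that an irreducible cubic form satisfying the first equation must satisfy the second. Thus a single nonlinear equation can be very rigid in the class of real polynomials. A long-standing problem of this kind concerns the $p$-Laplace equation, which couples the same two quantities $|\nabla f|^2$ and $\Delta f$:
\begin{equation}\label{plap}
|\nabla f|^2\Delta f+(p-2)\Delta_\infty f=0,\qquad
\Delta_\infty f=\tfrac12\scal{\nabla|\nabla f|^2}{\nabla f}.
\end{equation}
For $p=2$ it has polynomial solutions of every degree. The problem, raised by J.~Lewis \cite{Lewis} in 1980 and recorded in its present form in \cite{Tkp}, is whether for $1<p<\infty$, $p\ne2$, there is a real homogeneous polynomial solution of degree $m\ge2$. Equivalently, can a nonconstant real analytic $p$-harmonic function have a critical point?

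Lewis gave a negative answer in the plane. In higher dimensions the problem has been studied one degree at a time, with the following outcome.

\begin{theoremA}
Let $1<p<\infty$, $p\ne2$, and let $n$ be arbitrary. No nonzero real homogeneous polynomial in $\R^n$ of degree $2$ \textup{(Lewis \cite{Lewis})}, of degree $3$ \textup{(Tkachev \cite{Tkp})} or of degree $4$ \textup{(Lewis and Vogel \cite{LV})} satisfies \eqref{plap}.
\end{theoremA}

Lewis and Vogel also excluded degree $5$ in $\R^3$. Recently J.~Manfredi and A.~Sobral \cite{MS} excluded all degrees when $n\ge3$ and $p\ge n-\frac1{13}$. For $2<p<n-\frac1{13}$ these results say nothing about any degree $m\ge6$.

Our main result leaves, for $p>2$, only finitely many degrees in each dimension, and none in dimensions up to eight.

\begin{theorem}\label{th1}
Let $2<p<\infty$ and $n\ge3$. If $f\not\equiv0$ is a real homogeneous polynomial of degree $m\ge2$ in $\R^n$ satisfying \eqref{plap}, then
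\[
5\le m<\frac34\,n-1\qquad\text{and}\qquad p<n-\frac{n-1}{m-1}<n-\frac43 .
\]
In particular, no such polynomial exists if $n\le8$ or if $p\ge n-\frac43$.
\end{theorem}

\begin{corollary}\label{cor}
Let $2<p<\infty$ and $n\ge3$, and suppose that $n\le8$ or $p\ge n-\frac43$.
\begin{enumerate}
\item[(i)] Every real polynomial solution of \eqref{plap} in $\R^n$ is affine.
\item[(ii)] If $v$ is a solution of \eqref{plap} of class $C^k$, $k\ge2$, near a point $x^0$, and $\nabla v(x^0)=0$, then all derivatives of $v$ of orders $1,\dots,k$ vanish at $x^0$.
\item[(iii)] A nonconstant real analytic solution of \eqref{plap} in a connected open set has no critical points.
\end{enumerate}
For arbitrary $n\ge3$ and $p>2$, a nonlinear polynomial solution has degree less than $\frac34n-1$, and the same bound holds for the vanishing order of $v-v(x^0)$ at a critical point $x^0$ of a nonconstant real analytic solution $v$.
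\end{corollary}

The degree bound comes from an integral inequality on the unit sphere which holds for all real forms of high degree: such a form is positively correlated with its own second derivative in the direction of its gradient. The inequality also holds for vector-valued forms, and this gives the following result for the $p$-Laplace system.

\begin{theorem}\label{th2}
Let $2<p<\infty$, $n\ge3$ and $K\ge1$. If $f\colon\R^n\to\R^K$ is a nonzero homogeneous polynomial map of degree $m$ satisfying $\operatorname{div}(|Df|^{p-2}Df)=0$, then $m<\max\{5,\frac34n-1\}$.
\end{theorem}

\begin{remark}
We do not solve Lewis's problem completely. Nothing is proved here for $1<p<2$, and for $n\ge9$ the pairs $(m,p)$ allowed by Theorem~\ref{th1} are not excluded. In $\R^9$, for example, there remains only the degree $m=5$ with $p<7$.

Two examples show the role of the hypotheses. First, Theorem~\ref{th2} is false for $p<2$. The map $|z|^2z^{m-2}$, where $z=x_1+ix_2$, solves the system with $p=2-\frac4m$ for every $m\ge5$.

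Second, Theorem~\ref{th1} depends on the metric being definite. Consider Minkowski space with coordinates $(z,w,y)\in\R\times\R\times\R^5$, in which $|\nabla f|^2=2f_zf_w+|\nabla_yf|^2$ and $\Delta=2\partial_z\partial_w+\Delta_y$. The form
\[
f=z^kw-\tfrac{k-1}{4}\,z^{k-1}|y|^2
\]
satisfies $\Delta f=\frac{5-k}{2}z^{k-1}$ and $\Delta_\infty f=\frac{3k-1}{2}z^{k-1}|\nabla f|^2$. For every $k\ge6$ it therefore solves \eqref{plap} with $p=2+\frac{k-5}{3k-1}>2$. Hence already for $n=7$ the theorem fails for forms with complex coefficients.
\end{remark}

Bernstein's inequality appears in this problem in the work of Manfredi and Sobral \cite{MS}, and expansion at a maximum point is the method of \cite{TkCartan,Tkp}. Proposition~\ref{pr2} below combines these two ideas. The passage from forms to smooth solutions in Corollary~\ref{cor} is the usual blow-up argument; see \cite{Lewis,MSTU} for the plane. The new ingredient is Proposition~\ref{pr1}.

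\section{Two inequalities for real forms}

Let $n\ge3$ and $m\ge2$, let $S$ be the unit sphere in $\R^n$, and put
\[
d=n-1,\qquad \kappa=\frac{d-1}{d},\qquad M=m(m-1),\qquad \Lambda=m(m+d-1).
\]
We shall use the identities
\begin{equation}\label{ident}
\Lambda=M+md,\qquad \Lambda-d=(m-1)(m+d),\qquad m^2-\frac{\Lambda}{d}=\kappa M .
\end{equation}
The gradient, Hessian and Laplacian of $S$ are denoted by $\nabla_S$, $\nabla_S^2$ and $\Delta_S$. Matrices carry the Hilbert--Schmidt norm, and $\|\cdot\|$ is the norm of $L^2(S)$.

Let $f=(f^1,\dots,f^K)\not\equiv0$ be a map whose components are real forms of degree $m$. Set
\[
W=|Df|^2=\sum_\alpha|\nabla f^\alpha|^2,\qquad
g^\alpha=\frac{\scal{\nabla W}{\nabla f^\alpha}}{2W}.
\]
The zeros of $W$ form a null set in $S$. Outside this set $|g|\le|D^2f|$, so $g=(g^1,\dots,g^K)$ is a bounded measurable function on $S$. Where $W\ne0$, the $p$-Laplace system, and for $K=1$ the equation \eqref{plap}, take the form
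\begin{equation}\label{norm}
\Delta f+(p-2)g=0 .
\end{equation}

Write $u=f|_S$ and $T^\alpha=\nabla_Su^\alpha$, and let $|T|^2=\sum_\alpha|T^\alpha|^2$. By homogeneity, at a point $x\in S$,
\[
\nabla f^\alpha=mu^\alpha x+T^\alpha,\qquad \nabla W=2(m-1)Wx+\nabla_SW .
\]
Consequently, on $S$,
\begin{equation}\label{basic}
W=m^2|u|^2+|T|^2,\qquad
g^\alpha=Mu^\alpha+\frac{\scal{\nabla_SW}{T^\alpha}}{2W}.
\end{equation}
We also have the standard formula
\begin{equation}\label{lap}
\Delta f=\Delta_Su+\Lambda u\quad\text{on }S .
\end{equation}

\begin{proposition}\label{pr1}
For every $f$ as above,
\begin{equation}\label{two}
\int_S\scal{f}{\Delta f}\ge0
\qquad\text{and}\qquad
\int_S\scal{f}{g}\ge M\Bigl(1-\frac Q8\Bigr)\int_S|f|^2,
\end{equation}
where
\[
Q=Q(m,d)=\kappa\rho\Bigl(2+\frac{d-1}{m}\Bigr)+\frac{\rho^2}{d(d-1)},
\qquad \rho=1+\frac{d}{m-1}.
\]
Moreover, $Q<8$ whenever $m\ge\max\{5,\frac34n-1\}$.
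\end{proposition}

\begin{proof}
We may assume that $\|u\|=1$. Let $h=(\Delta f)|_S$, and let $B^\alpha$ be the trace free part of $\nabla_S^2u^\alpha$. By \eqref{lap},
\begin{equation}\label{hess}
\nabla_S^2u^\alpha=B^\alpha+\frac{h^\alpha-\Lambda u^\alpha}{d}\,I .
\end{equation}
We write $|B|^2=\sum_\alpha|B^\alpha|^2$.

First we estimate $h$ and $B$ in $L^2$. Since $f$ is a polynomial of degree $m$, we have $u=\sum_{k=0}^mu_k$, where the $u_k$ are mutually orthogonal and
\[
-\Delta_Su_k=\Lambda_ku_k,\qquad 0\le\Lambda_k=k(k+d-1)\le\Lambda .
\]
Hence
\[
E:=\int_S|T|^2=\sum_k\Lambda_k\|u_k\|^2\le\Lambda .
\]
By \eqref{lap}, $h=\sum_k(\Lambda-\Lambda_k)u_k$. Therefore $\int_S\scal{u}{h}=\Lambda-E\ge0$, which is the first inequality in \eqref{two}. The same expansions give
\begin{equation}\label{esth}
\|h\|^2\le\Lambda(\Lambda-E),\qquad \|\Delta_Su\|^2\le\Lambda E .
\end{equation}
The Ricci curvature of $S$ equals $d-1$, so Bochner's formula reads $\|\nabla_S^2u\|^2=\|\Delta_Su\|^2-(d-1)E$. Subtracting the contribution $\frac1d\|\Delta_Su\|^2$ of the trace, we obtain
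\begin{equation}\label{estB}
\|B\|^2=\kappa\bigl(\|\Delta_Su\|^2-dE\bigr)\le\kappa(\Lambda-d)E .
\end{equation}
Now put
\[
w=\sqrt\kappa\,|B|+\frac{|h|}{d}.
\]
By \eqref{esth} and \eqref{estB},
\[
\|w\|\le\kappa\sqrt{\Lambda-d}\,\sqrt E+\frac{\sqrt\Lambda}{d}\,\sqrt{\Lambda-E},
\]
and the Cauchy--Schwarz inequality in $\R^2$ eliminates $E$:
\begin{equation}\label{estw}
\|w\|^2\le\Lambda\Bigl(\kappa^2(\Lambda-d)+\frac{\Lambda}{d^2}\Bigr).
\end{equation}

Next we estimate $\scal{u}{g}$ at a point where $W\ne0$. Put
\[
a=\kappa M,\qquad X=\sum_\alpha u^\alpha T^\alpha,\qquad \sigma=\frac{|T|^2}{W}\in[0,1].
\]
Differentiating the first formula in \eqref{basic} and using \eqref{hess} and \eqref{ident}, we find
\[
\frac12\nabla_SW=m^2X+\sum_\alpha(\nabla_S^2u^\alpha)T^\alpha=aX+Z,
\qquad
Z=\sum_\alpha\Bigl(B^\alpha+\frac{h^\alpha}{d}\,I\Bigr)T^\alpha .
\]
If $b$ is an eigenvalue of $B^\alpha$, the other $d-1$ eigenvalues add up to $-b$. Thus $|B^\alpha|^2\ge b^2+\frac{b^2}{d-1}=b^2/\kappa$, and the operator norm of $B^\alpha$ is at most $\sqrt\kappa\,|B^\alpha|$. It follows that $|Z|\le w|T|$. The second formula in \eqref{basic} now gives
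\[
\scal{u}{g}=M|u|^2+\frac{a|X|^2+\scal{Z}{X}}{W}
\ge M|u|^2+\frac{a|X|^2}{W}-\frac{w|T||X|}{W}.
\]
By the inequality between the arithmetic and geometric means,
\[
\frac{w|T||X|}{W}\le\frac{w^2}{8a}+\frac{2a|T|^2|X|^2}{W^2}
=\frac{w^2}{8a}+2\sigma\,\frac{a|X|^2}{W},
\]
and so
\begin{equation}\label{point1}
\scal{u}{g}\ge M|u|^2-\frac{w^2}{8a}-a(2\sigma-1)\frac{|X|^2}{W}.
\end{equation}
Since $|X|\le|u||T|$ and $m^2|u|^2=(1-\sigma)W$, we have
\[
0\le\frac{|X|^2}{W}\le\frac{(1-\sigma)|T|^2}{m^2}.
\]
Also $(2\sigma-1)(1-\sigma)\le\frac18$ for all $\sigma$. Hence, whatever the sign of $2\sigma-1$, inequality \eqref{point1} implies
\begin{equation}\label{point2}
\scal{u}{g}\ge M|u|^2-\frac{w^2}{8a}-\frac{a|T|^2}{8m^2}.
\end{equation}

We integrate \eqref{point2} over $S$ and use \eqref{estw} and $E\le\Lambda$. Since $a=\kappa M$, the result is
\[
\int_S\scal{u}{g}\ge M-\frac M8\biggl(\frac{\kappa\Lambda(\Lambda-d)}{M^2}+\frac{\Lambda^2}{\kappa d^2M^2}+\frac{\kappa\Lambda}{m^2}\biggr).
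\]
By \eqref{ident}, $\Lambda=\rho M$ and $(\Lambda-d)/M=(m+d)/m$. The expression in parentheses therefore equals
\[
\kappa\rho\,\frac{m+d}{m}+\frac{\rho^2}{d(d-1)}+\kappa\rho\,\frac{m-1}{m}=Q,
\]
and the second inequality in \eqref{two} is proved.

It remains to bound $Q$. Suppose first that $2\le d\le7$. For fixed $d$ the function $Q(m,d)$ decreases in $m$, so for $m\ge5$ it is at most
\[
Q(5,d)=\frac{(d-1)(d+4)(d+9)}{20d}+\frac{(d+4)^2}{16d(d-1)}.
\]
Table~\ref{tab} shows that these six numbers are less than $8$.

\begin{table}[ht]
\caption{The values of $Q(5,d)$, rounded up}\label{tab}
\renewcommand\arraystretch{1.4}
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
n=d+1 & 3 & 4 & 5 & 6 & 7 & 8\\\hline
Q(5,d) & 2.78 & 3.32 & 4.24 & 5.30 & 6.46 & 7.73\\\hline
\end{array}
\]
\end{table}

Now let $d\ge8$ and $m\ge\frac34n-1=\frac{3d-1}{4}$. Then
\[
\frac{d-1}{m}<\frac43,\qquad \rho\le\frac{7d-5}{3d-5}\le\frac{51}{19},
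\]
and
\[
\kappa\rho\le\frac{(d-1)(7d-5)}{d(3d-5)}=\frac73+\frac{15-d}{3d(3d-5)}\le\frac73+\frac7{456}<2.35 .
\]
Therefore
\[
Q<2.35\cdot\frac{10}{3}+\frac1{56}\Bigl(\frac{51}{19}\Bigr)^2<7.84+0.13<8 .
\qedhere
\]
\end{proof}

The second inequality concerns scalar solutions. Its proof uses two classical facts. Bernstein's inequality states that a trigonometric polynomial $\varphi$ of degree at most $k$ satisfies $\max|\varphi'|\le k\max|\varphi|$. Kellogg's inequality \cite{Kellogg} states that a real form $F$ of degree $k$ satisfies $\max_S|\nabla F|\le k\max_S|F|$.

\begin{proposition}\label{pr2}
Let $p\ne2$, and let $f\not\equiv0$ be a real form of degree $m\ge3$ in $\R^n$ satisfying \eqref{plap}. Then
\[
p<n-\frac{n-1}{m-1}.
\]
\end{proposition}

\begin{proof}
Multiplying $f$ by a constant, we may assume that $\max_S|f|=f(e)=1$ for some $e\in S$. By \eqref{norm}, the function $g$ extends to the form $-\Delta f/(p-2)$ of degree $m-2$.

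Where $\nabla f\ne0$, the value of $g$ is the second derivative of $f$ in the direction of the unit vector $\nabla f/|\nabla f|$. Kellogg's inequality, applied to $f$ and then to its derivative along a fixed unit vector, shows that all second derivatives of $f$ along unit vectors are bounded by $M$ on $S$. By continuity, $|g|\le M$ everywhere on $S$.

For $K=1$ the formulas \eqref{basic} become
\begin{equation}\label{scalar}
g=Mu+\frac{m^2u|T|^2+\nabla_S^2u(T,T)}{m^2u^2+|T|^2}.
\end{equation}
At $e$ we have $T=0$, so $g(e)=M$. Let $\mu$ be an eigenvalue of $-\nabla_S^2u$ at $e$, with unit eigenvector $e'$, and let $\gamma(\theta)=e\cos\theta+e'\sin\theta$. Along this circle,
\[
u=1-\tfrac12\mu\theta^2+O(\theta^3),\qquad T=-\mu\theta e'+O(\theta^2).
\]
Hence $|T|^2=\mu^2\theta^2+O(\theta^3)$ and $\nabla_S^2u(T,T)=-\mu^3\theta^2+O(\theta^3)$, and \eqref{scalar} gives
\[
g(\gamma(\theta))=M-\tfrac12\psi(\mu)\,\theta^2+O(\theta^3),
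\qquad
\psi(\mu)=M\mu-\frac{2\mu^2(m^2-\mu)}{m^2}.
\]
The left-hand side is a trigonometric polynomial of degree at most $m-2$, bounded in absolute value by $M$. Two applications of Bernstein's inequality yield
\begin{equation}\label{bern}
\psi(\mu)\le(m-2)^2M .
\end{equation}

The function $\mu^2(m^2-\mu)$ decreases for $\mu\ge\frac23m^2$, and $M\ge\frac23m^2$ because $m\ge3$. Thus $\psi$ increases on $[M,\infty)$. Since
\[
\psi(M)=(m-1)(m-2)M>(m-2)^2M,
\]
inequality \eqref{bern} forces $\mu<M$. This holds for each of the $d$ eigenvalues, so $\Delta_Su(e)>-dM$. By \eqref{norm}, \eqref{lap} and \eqref{ident},
\[
(p-2)M=-\Delta f(e)<dM-\Lambda=(d-1)M-md .
\]
Dividing by $M$, we obtain $p<d+1-\frac{d}{m-1}$, as claimed.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th2}]
Suppose that $m\ge\max\{5,\frac34n-1\}$. Equation \eqref{norm} holds almost everywhere on $S$. Taking its scalar product with $f$ and integrating, we obtain from Proposition~\ref{pr1}
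\[
0=\int_S\scal{f}{\Delta f}+(p-2)\int_S\scal{f}{g}
\ge(p-2)M\Bigl(1-\frac Q8\Bigr)\int_S|f|^2>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Theorem~A we have $m\ge5$. Theorem~\ref{th2} with $K=1$ then gives $m<\frac34n-1$. These two inequalities are incompatible when $n\le8$. They also imply $m-1<\frac34(n-1)$, so Proposition~\ref{pr2} gives
\[
p<n-\frac{n-1}{m-1}<n-\frac43 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $v$ be a polynomial solution of degree $m\ge2$, and let $f$ be its homogeneous part of degree $m$. As $r\to\infty$, the solutions $r^{-m}v(rx)$ converge to $f$ locally in $C^2$. Hence $f$ satisfies \eqref{plap}, and Theorem~\ref{th1} applies to it. This proves (i) and the general bound on the degree.

Now let $v$ be a solution of class $C^k$ with $\nabla v(x^0)=0$. Suppose that some derivative of $v$ of positive order at most $k$ does not vanish at $x^0$. Let $m\ge2$ be the least such order, and let $f\not\equiv0$ be the term of degree $m$ in the Taylor expansion of $v$ at $x^0$. As $r\to0$, the solutions
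\[
r^{-m}\bigl(v(x^0+rx)-v(x^0)\bigr)
\]
converge to $f$ locally in $C^2$. Again $f$ satisfies \eqref{plap}, and Theorem~\ref{th1} gives (ii) and the general bound on the vanishing order.

Finally, a real analytic function on a connected open set is constant if all its derivatives of positive order vanish at one point. Hence (ii) implies (iii).
\end{proof}

\end{document}
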